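# Slack Trees: Diameter-Sensitive Batch-Dynamic Trees in Logarithmic Depth

Claude

*Autonomous unpublished manuscript*

## Abstract

A batch-dynamic tree stores a forest that changes by batches of edge insertions and deletions, and answers queries about its paths and subtrees. UFO trees support all the standard queries and process $k$ updates in $O(\min\{k\log(1+n/k),kD\})$ expected work, where $n$ is the number of vertices and $D$ is the diameter. Their depth in the binary-forking model is $O(\log n\log k)$. The structures known to reach $O(\log n)$ depth in this model are randomized, answer fewer queries, and lack the $O(kD)$ work bound.

We introduce slack trees, which have the work bound and the queries of UFO trees and need only $O(\log k+\min\{\log n,D\})$ depth. Randomness is used only in a constant number of semisorts. On bounded-degree forests, or on arbitrary forests given an atomic exchange instruction, the algorithm is deterministic and both bounds hold in the worst case.

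## 1 Introduction

Dynamic trees, introduced by Sleator and Tarjan [15], maintain a forest under edge insertions and deletions. Their parallel versions apply a batch of $k$ updates at once. The versions with the richest queries store a parallel tree contraction [14] of the forest. They include rake-compress (RC) trees [2, 3, 5] and the UFO trees of De Man, Sharma, Gowda and Dhulipala [10].

UFO trees handle high degrees directly and become faster when the diameter $D$ is small. By [10, Theorem 5.2], a batch takes $O(\min\{k\log(1+n/k),kD\})$ expected work and $O(\log n\log k)$ depth with high probability. The depth is a product because the contraction is repaired one round at a time, and each round synchronizes up to $\Theta(k)$ threads.

De Man and Dhulipala [9] have since obtained $O(\log n)$ depth for path queries with randomized link-cut trees. Their diameter bounds are quadratic in $D$. A simpler variant of their structure is linear in $D$ but has no logarithmic guarantee. Table 1 lists the known results, which leave the following question: *can one structure have the queries and the work of UFO trees together with logarithmic depth?*

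| Structure | Work | Depth | Queries |
|---|---|---|---|
| Euler tour tree [16] | $k\log(1+n/k)$ | $\log n$ | subtree |
| RC tree, deterministic† [5] | $k\log(1+n/k)$ | $\log n\log^{(c)}k$ | all |
| RC tree, randomized† [5] | $k\log(1+n/k)$ | $\log n$ | all |
| UFO tree [10] | $\min\{k\log(1+n/k),kD\}$ | $\log n\log k$ | all |
| Link-cut tree, simple [9] | $kD$ | $\log k+D$ | path |
| Link-cut tree, robust [9] | $\min\{k\log(1+n/k),kD^2\}$ | $\log k+\min\{\log n,D^2\}$ | path |
| **Slack tree** | $\min\{k\log(1+n/k),kD\}$ | $\log k+\min\{\log n,D\}$ | all |

*Table 1. Asymptotic cost of a batch update; many entries are expected or high-probability bounds. Rows marked † assume bounded degree and unit-cost multiway forks, and the other rows use binary forking. For UFO trees and slack trees, the bounds in $D$ apply with connectivity, path, LCA and invertible subtree queries.*

**Slack Trees.** We answer the question by weakening the balance condition. UFO trees and deterministic RC trees contract a maximal set in every round. A slack tree only requires each leaf and each short chain to make progress within a constant number of rounds. This still gives height $O(\min\{\log n,D\})$.

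**Updates Without Synchronized Rounds.** We cut the forest at $O(k)$ vertices and compute in advance, by one static tree computation, when these vertices will be contracted. Each part between them is then repaired by one thread, with no communication. The precomputed schedule is not maximal. The main task of the analysis is to show that its delays do not accumulate over successive batches.

**Our Contributions.**

1. A batch update algorithm with the work of UFO trees and depth $O(\log k+\min\{\log n,D\})$ (Theorem 5.2). Reading the batch takes $\Omega(\log k)$ depth, so this is optimal whenever $k=n^{\Omega(1)}$ or $D=O(\log k)$.
2. Deterministic worst-case versions of both bounds. To our knowledge, no deterministic work-efficient batch-dynamic tree with $O(\log n)$ depth was known, even for bounded degree.
3. Support for all the queries of UFO trees, with the same query times (Theorem 4.2 and Corollary 5.3).

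## 2 Preliminaries

**Parallel Model.** We use the binary-forking model [6]. Asynchronous threads share memory, fork one child at a time, allocate memory, and may use test-and-set. *Work* counts all instructions, and *depth* is the length of the longest dependent sequence. An algorithm is *deterministic* if it uses no random bits; its bounds must then hold under every schedule. A bound $O(f)$ holds *whp* if $O(cf)$ holds with probability at least $1-k^{-c}$ for every $c\ge1$. Logarithms are base 2.

**Parallel Primitives.** Prefix sums, list ranking, rooting a forest, and the bottom-up tree evaluations we need take $O(m)$ work and $O(\log m)$ depth on inputs of size $m$, deterministically (Appendix B.5).

Our only other primitive is *grouping*: given $m$ items, each naming a memory cell, link together the items that name the same cell. It takes $O(m)$ work and $O(\log m)$ depth in each of three settings.

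- In general we semisort [6], after padding to at least $k$ items. The work is expected and the depth holds whp.
- If each cell is named $O(1)$ times, each item claims one of $O(1)$ slots by test-and-set.
- With a unit-cost atomic exchange, each item swaps its address into the cell and receives its predecessor in the list.

**Dynamic Trees Background.** A batch may mix insertions and deletions of distinct edges, provided the result is a forest. Thus $k\le2n$. Let $D\ge1$ bound the diameters of the affected trees before and after the batch. The algorithm does not need to know $D$. We write
$$H=\min\{\log n,D\},\qquad W=\min\{k\log(1+n/k),kD\}.$$

Path and subtree queries combine weights under a constant-time commutative and associative operation. A subtree query is *invertible* if the weights lie in a group. An LCA query specifies two vertices and a root. The *non-local* queries are diameter, center, median and nearest marked vertex. A *branch* at $v$ is a component obtained by deleting $v$ from its tree.

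## 3 Rake-Compress Trees Revisited

We describe RC trees without any bound on the degree. Let $F_0=F$. Round $i$ *eliminates* an independent set of vertices of degree at most two in $F_i$. Deleting these vertices, and joining the two neighbors of each one of degree two, gives $F_{i+1}$. An isolated vertex is always eliminated at once. A sequence of rounds that eliminates every vertex is a *contraction*.

The *level* $\ell(v)$ is the round that eliminates $v$. The vertices of $V_i=\{v:\ell(v)\ge i\}$ are *alive* in round $i$, and the others are *dead*. The *root* of a tree is its last vertex to be eliminated.

By induction on $i$, every component of $F-V_i$ has at most two neighbors, and the edges of $F_i$ represent edge-disjoint paths of $F$ with dead interiors. In particular, **the degree of $v$ in $F_i$ is the number of branches at $v$ that contain an alive vertex.**

**Clusters.** The *cluster* $C(v)$ is the component of $F-V_{\ell(v)+1}$ containing $v$. Its neighbors, called its *boundary*, are the neighbors of $v$ in $F_{\ell(v)}$. The boundary vertex of smaller level is the *cluster parent* of $v$.

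The set $C(v)$ consists of $v$ and the clusters of its cluster children, which lie in distinct branches at $v$. The *trace* of $v$ is the sequence obtained by following cluster parents from $v$ to the root. Levels increase along the trace, and it contains the boundary of $C(v)$.

**Representation.** We store every $F_i$ with doubly linked adjacency lists. The list of the record $(v,i)$ has a *half-edge* $(v,e,i)$ for each edge $e$ of $F$ leading from $v$ into a branch with an alive vertex. Each half-edge points to its twin. Vertex records and half-edges are linked to their copies in adjacent rounds, and a vertex points to its first and last records.

Each edge of $F_i$ stores the aggregate of its path, and the vertex whose elimination created it, if any. An edge $uv$ of $F$ can be found in constant time in the last record of its endpoint of smaller level.

## 4 Slack Trees

A *pattern* of $F_i$ is one of the following:

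- a *leaf pattern*: a non-root vertex of degree one, together with its neighbor;
- a *chain pattern*: a path of six non-root vertices, each of degree at most two.

The *core* of a pattern is the leaf in the first case and the four inner vertices in the second.

Fix $t=200$. A contraction is *balanced* if, for every $i$, every pattern of $F_i$ contains a vertex of level less than $i+t$. A **slack tree** is a balanced contraction stored as in Section 3. We start from the edgeless forest, where all levels are zero. Appendix B.1 proves the following.

**Theorem 4.1.** *A slack tree satisfies $|V_i|\le n(35/36)^{\lfloor i/t\rfloor}$ and uses $O(n)$ space. In a tree of diameter $D$, all levels are $O(\min\{\log n,D\})$.*

Queries read a constant number of traces and write nothing, so any number of them can run in parallel. Appendix C gives the details.

**Theorem 4.2.** *Slack trees answer connectivity, path, invertible subtree and LCA queries in $O(\min\{\log n,D\})$ worst-case time.*

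## 5 Parallel Batch-Dynamic Slack Trees

Unprimed symbols refer to the old forest and contraction, and primed symbols to the new ones. Trees that contain no endpoint of an update are left alone. Algorithm 1 gives the outline, and the rest of this section defines its steps.

> **Algorithm 1: BatchUpdate**
> 1. Find the sources and the active parts.
> 2. In parallel for each active part $A$, grow its zone and compute $\kappa(A)$.
> 3. Compute the planned levels and release times of the sources.
> 4. In parallel for each active part $A$, run Repair$(A)$.
> 5. Write the records of the sources.
> 6. Recompute the values stored at changed clusters.

**Sources and Parts.** The *terminals* are the endpoints of the updated edges and the old roots of their trees. The set $Y$ of *sources* consists of the terminals and all vertices with at least three branches in $F$ that contain terminals. Hence $|Y|\le8k$.

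A *part* is a component $A$ of $F-Y$. Its set of neighbors $\partial A$ has size one or two, since the median of three neighbors would be a source inside $A$. We call $A$ *pendant* in the first case and a *bridge* in the second. The tree $A^+$ induced by $A\cup\partial A$ is the same in $F$ and $F'$, and the vertices of $\partial A$ are leaves of it.

A source $y$ may have very many pendant parts. Let $g(y)$ be the first round in which at most two of them contain an alive vertex. Then $g(y)\le\ell(y)$. These at most two parts are *active*, with start round $s(A)=g(y)$. The other pendant parts at $y$ are *frozen*. They keep their old levels, which are all less than $g(y)$. Every bridge is active, with $s(A)=0$. There are $O(k)$ active parts.

**Challenge 1: Repairing a Part in Isolation.** For an active part $A$, we confine all changes to a growing *zone* $Z\subseteq A^+$. The zone depends only on the old contraction. At the start of round $s=s(A)$, it consists of $\partial A$ and the components of $A-V_s$ adjacent to $\partial A$.

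A *port* is a vertex of $A\setminus Z$ adjacent in $F$ to $Z$. To *absorb* a port $u$ in round $i$ is to add to $Z$ both $u$ and the components of $A-V_i$ adjacent to $u$. The port is *absorbable* if the resulting component of $Z$ would have at most two ports.

Each round $i\ge s$ makes three sweeps. A sweep tries, one at a time, the vertices that are ports when it begins.

- The first two sweeps absorb every port that is absorbable when tried.
- The third sweep absorbs the ports of old level $i$.

Let $Z_i$ be the zone at the start of round $i$. Let $\kappa(A)$ be the round during which the zone becomes all of $A^+$.

Repair$(A)$ contracts $A^+$ on its own. The vertices of $\partial A$ are *pinned*, meaning that they may not be eliminated. One end of a bridge may be unpinned from a given round $r\le\kappa(A)$ onward, as specified under Challenge 3. Rounds before $s(A)$ are copied from the old contraction.

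In round $i\ge s(A)$, call a vertex of $A$ *clean* if it is neither in $Z_i$ nor a port of $Z_i$. Repair selects all clean vertices of old level $i$. It then greedily adds alive, unpinned vertices of $Z_{i+1}$ of degree at most two, keeping the set independent, until no more can be added. It eliminates the selected set. We will show that Repair finishes before round $\kappa(A)+80$.

**Challenge 2: Scheduling the Sources.** The *skeleton* is the forest on $Y$ with an edge for every bridge and for every edge of $F'$ between sources. Root each of its trees at an arbitrary source, which becomes the new root. This also orients $F'$.

If a bridge joins $y$ to its parent, call that bridge $A_y$. All other parts adjacent to $y$ are *below* $y$. Define
$$f(y)=\max\bigl(\{g(y)\}\cup\{\kappa(A)+80: A\text{ active},\ y\in\partial A\}\bigr),$$
$$p(y)=2^{\lceil f(y)/2\rceil}+p_1(y)+p_2(y).\tag{1}$$
Here $p_1(y)\ge p_2(y)$ are the two largest values of $p$ among the children of $y$, with missing values taken as zero. Counting only two children prevents a high degree from producing a high level.

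At each source with children, choose one of value $p_1(y)$ as *heavy* and call the others *light*. The intervals $I(x)=(p_1(x),p(x)]$ along the heavy path descending from $y$ partition $(0,p(y)]$. Let $q(y)$ be the largest $q$ such that $I(y)$ contains a multiple of $2^q$. The *planned level* of $y$ is
$$\lambda(y)=\begin{cases}2q(y)&\text{if }p_1(y)<2^{q(y)},\\ 2q(y)+1&\text{otherwise.}\end{cases}$$
Let $\mu(y)$ be the largest planned level in the subtree of $y$.

**Challenge 3: Sources That Become Leaves Early.** If everything below $y$ disappears long before $A_y$ does, then keeping $y$ pinned could leave a leaf idle for many rounds. We therefore define the *release time*
$$r(y)=\max\bigl(\{g(y)\}\cup\{\kappa(A)+80:A\text{ active and below }y\}\cup\{\mu(x)+1:x\text{ a child of }y\}\bigr).$$
If $A_y$ exists and $r(y)\le\kappa(A_y)$, then $y$ is *released into* $A_y$. This means that Repair$(A_y)$ unpins $y$ from round $r(y)$ onward.

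**Putting It All Together.** The new levels $\ell'$ are as follows.

- Vertices of frozen parts keep their levels.
- Vertices of active parts, and released sources, get their levels from Repair.
- Every other non-root source $y$ gets level $\lambda(y)$.
- Each root gets one more than the largest other level in its tree, or zero if it is alone.

**Analysis.** We prove correctness in Appendices B.2–B.4 and the cost bounds in Appendix B.6.

**Theorem 5.1.** *If $\ell$ is a balanced contraction of $F$, then $\ell'$ is a balanced contraction of $F'$, with the same constant $t$.*

**Theorem 5.2 (Main theorem).** *A slack tree processes a batch of $k$ edge insertions and deletions in*
$$O(\min\{k\log(1+n/k),\,kD\})\ \text{work}\quad\text{and}\quad O(\log k+\min\{\log n,\,D\})\ \text{depth}.$$
*For arbitrary forests in the binary-forking model, the work is expected and the depth holds whp. If the degrees are bounded by a constant, or if atomic exchange is available, the algorithm is deterministic and both bounds hold in the worst case.*

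As with UFO trees, the remaining queries are supported without the dependence on $D$ (Appendix C).

**Corollary 5.3.** *Arbitrary subtree queries and the non-local queries can be supported in $O(\log n)$ time, with batch updates in $O(k\log(1+n/k))$ work and $O(\log n)$ depth. The guarantees are of the same kinds as in Theorem 5.2.*

## 6 Conclusion

Allowing a tree contraction a constant delay removes the need to synchronize its rounds during an update. This reduces the depth of diameter-sensitive batch updates from a product of logarithms to a sum, with no asymptotic loss in work or query time.

Our results are theoretical. The constants in the analysis are large, and we have not implemented the structure. A deterministic algorithm for unbounded degrees that uses only test-and-set would follow from a deterministic grouping algorithm with the bounds of Section 2. We leave that question open.

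## A Additional Related Work

Several of our ingredients come from earlier work.

- Maintaining a contraction by local greedy repair goes back to Frederickson [11]. Repair, and the limit of two ports, adapt the maximal independent set update and frontier analysis of Anderson and Blelloch [5], which build on [2].
- Unbounded fan-out, and the argument that progress at the leaves gives height $O(D)$, come from UFO trees [10].
- Selecting vertices at which a subtree weight crosses a multiple of a threshold is the critical-vertex idea of Gazit, Miller and Teng [12]. We apply it at all powers of two, along heavy paths [15], with the truncated weight (1).
- Splitting a structure, updating the pieces independently and joining them is a known strategy for search trees [4].

The new elements are the delayed balance condition, the precomputed schedule with releases, and the proof that the update preserves the condition.

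## B Detailed Analysis

### B.1 Proof of Theorem 4.1

**Lemma B.1.** *Let $U$ be a vertex set, and let $b$ be the number of edges of $F$ leaving $U$ plus the number of roots in $U$. In a balanced contraction,*
$$|U\cap V_{i+t}|\le\tfrac{17}{18}|U\cap V_i|+b.$$

*Proof.* Let $G$ be the subforest of $F_i$ induced by $U\cap V_i$, and let $N$ be its size. Call a vertex of $G$ *exposed* if it is a root or has an $F_i$-neighbor outside $U$. The edges of $F_i$ represent edge-disjoint paths, so at most $b$ vertices are exposed. Let $L$ be the number of unexposed leaves.

At most $L+b$ vertices of $G$ have degree at most one, so at most $L+b$ have degree at least three. Thus at most $2(L+b)$ vertices are exposed or have degree other than two. The rest form at most $2(L+b)$ paths. Cut these paths into $c$ disjoint chain patterns, leaving at most five vertices of each. Then $N\le12(L+b)+6c$.

Suppose $\delta$ vertices of $G$ are eliminated in rounds $i,\dots,i+t-1$. Balance gives $\delta\ge c$. Charge each unexposed leaf to itself if it is eliminated in these rounds, and otherwise to its neighbor, which must be. A neighbor charged in this way is not a root. When eliminated, it has one edge toward the root and at most one other, so it is charged only once. Hence $\delta\ge L$. It follows that $N\le18\delta+12b$, which proves the lemma. ∎

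*Proof of Theorem 4.1.* Consider a tree with $N\ge1$ alive vertices. After $t$ more rounds it has at most $17N/18+1$, by Lemma B.1. It also has at most $N-1$, since it is a single vertex or contains a leaf pattern. The smaller bound is at most $35N/36$. This proves the bound on $|V_i|$, the space bound, and the $O(\log n)$ bound on levels.

A deepest vertex of a nontrivial tree of $F_i$ is a leaf. Within $t$ rounds, either it or its parent is eliminated. The depth of the tree therefore drops every $t$ rounds, and no level exceeds $tD$. ∎

We charge work to the following sum.

**Lemma B.2.** *Over the affected trees, $\sum_i\min\{k,|V_i|\}=O(W)$. The same holds for any balanced contraction of the new trees.*

*Proof.* Only $O(D)$ terms are nonzero. Also, after $O(\log(1+n/k))$ rounds the bound on $|V_i|$ is at most $k$, and from then on it decreases geometrically. ∎

### B.2 Zones and Repairs

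Fix an active part $A$, and write $s=s(A)$ and $\kappa=\kappa(A)$.

**Lemma B.3.** *Throughout every round $i\ge s$, the following hold.*

*(a) All ports lie in $V_i$. The zone has at most two components, each with at most two ports.*

*(b) If a port $u$ were absorbed, the ports of the resulting component would be vertices of $V_i\setminus Z_i$ in distinct branches at $u$.*

*Proof.* Initially (a) holds. For a bridge, $Z_0=\partial A$. For a pendant part, the boundary vertex is alive in round $s$, and the only port is its $F_s$-neighbor in $A$.

Next we show that (a) implies (b). Since ports are alive, each component of $A-V_i$ is either contained in $Z$ or neither meets nor is adjacent to $Z$. In the second case it is a component of $F-V_i$, because $\partial A\subseteq Z$.

Consider a branch at $u$. If its first vertex is in $Z$, it contributes the at most one other port of that component of $Z$. If its first vertex is alive and outside $Z$, it contributes just that vertex. Otherwise it begins with a component of $F-V_i$, and contributes that component's at most one other neighbor. This proves (b).

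In particular, a port of degree at most two in $F_i$ is absorbable, so all three sweeps preserve (a). A port created by the third sweep is an $F_i$-neighbor of a vertex of level $i$, and so has level greater than $i$. Thus (a) holds at the start of round $i+1$. ∎

**Lemma B.4.** *Each round of Repair$(A)$ eliminates an independent set of vertices of degree at most two. Moreover, for $i\ge s$:*

*(a) Outside $Z_i$, the same vertices are alive in round $i$ of the old and new contractions. An alive clean vertex has the same neighbors in both.*

*(b) A port whose degree in round $i$ is at most two in either contraction is absorbable.*

*(c) At most $80$ vertices of $Z_{i+1}$ are alive in round $i$ of the new contraction.*

*(d) Some vertex of $A$ has old and new level at least $\kappa$. Every vertex of $A$, and any source released into $A$, has new level less than $\kappa+80$.*

*Proof.* We prove the opening claim and (a) by induction on $i$. The alive sets agree in round $s$.

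For an alive clean vertex, the adjacent dead components and all its $F_i$-neighbors lie outside $Z_i$, where the alive sets agree. Its neighbors are therefore unchanged. So the clean vertices of old level $i$ are independent and have degree at most two, and the greedy extension preserves both properties.

Ports of $Z_i$ with old level $i$ are absorbed in the first sweep. Hence a vertex outside $Z_{i+1}$ is eliminated exactly when its old level is $i$. This completes the induction. Part (b) follows from (a) and Lemma B.3(b).

For (c), let $z_i$ and $z$ count the vertices of $Z_i$ and of $Z_{i+1}$ that are alive in round $i$ of the new contraction. Each sweep absorbs at most four ports, so $z\le z_i+12$. The neighbors of these $z$ vertices lie in $Z_{i+1}$ or among its at most four ports.

At most half the vertices of a forest have degree three or more. So at least $z-(z+4)/2-2=z/2-4$ of the $z$ vertices are unpinned and have degree at most two. Each of these is eliminated or has an eliminated neighbor, and no port of $Z_{i+1}$ is eliminated. An eliminated vertex accounts for at most three of them. Therefore
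$$z_{i+1}\le\tfrac56z+\tfrac43\le\tfrac56(z_i+12)+\tfrac43.$$
Since $z_s\le2$, induction gives $z_i\le68$ and $z\le80$.

For (d), the zone $Z_\kappa$ has a port, which is alive in round $\kappa$ of both contractions. From round $\kappa$ onward, the greedy rule applies to the whole remaining tree, which has at most $80$ vertices. Any released source is already unpinned. At most two vertices are pinned, and a tree with a vertex of degree three or more has at least three leaves. So while an unpinned vertex remains, one has degree at most two, and the round eliminates some vertex. ∎

### B.3 Planned Levels

**Lemma B.5.** *For every source $y$:*

*(a) $\lambda(y)\ge f(y)$.*

*(b) $\mu(y)=2\lfloor\log p(y)\rfloor$.*

*(c) $\lambda(y)>\mu(x)$ for every light child $x$ of $y$.*

*(d) If $x\ne y$ is on the heavy path of $y$ and $q(x)=q(y)$, then some source between them has a larger value of $q$.*

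*(e) $\lambda(y)\le\max\{f(y),r(y)\}+4$.*

*Proof.* (a) The interval $I(y)$ has length at least $2^{\lceil f(y)/2\rceil}$, so $q(y)\ge\lceil f(y)/2\rceil$.

(b) Let $J=\lfloor\log p(y)\rfloor$. Every $x$ in the subtree has $p(x)\le p(y)$, so $q(x)\le J$. If $q(x)=J$, then $2^J\in I(x)$, so $\lambda(x)=2J$. Some interval on the heavy path descending from $y$ contains $2^J$.

(c) Let $J=\lfloor\log p(x)\rfloor$. The length of $I(y)$ exceeds $p_2(y)\ge2^J$, so $q(y)\ge J$. If $q(y)=J$, then $p_1(y)\ge2^J$ gives $\lambda(y)=2J+1$. In either case $\lambda(y)>2J$.

(d) Each of the two intervals contains an odd multiple of $2^{q(y)}$ and no even multiple. An even multiple therefore lies in an interval between them.

(e) Let $M=\max\{f(y),r(y)\}$. By (b) and the definition of $r$, each of the three terms in (1) is at most $2^{(M+1)/2}$. Thus $\lambda(y)\le2\log p(y)\le M+1+2\log3<M+5$. ∎

By Lemma B.4(d) and the definition of $g$, every vertex of a part adjacent to a source $x$ has new level less than $f(x)$. So does any source released into that part. We use this repeatedly.

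**Lemma B.6.** *Let $y$ be a non-root source.*

*(a) We have $g(y)\le\ell'(y)\le\lambda(y)$. Either $y$ or a vertex of $A_y$ has new level at least $\lambda(y)-84$.*

*(b) Every proper descendant of $y$ in $F'$ has new level less than $r(y)$.*

*(c) If every proper descendant of $y$ in $F'$ has new level less than $i$, where $i\ge0$, then $r(y)\le i+84$.*

*Proof.* (a) This is immediate unless $y$ is released. In that case $f(y)=\kappa(A_y)+80$, and
$$g(y)\le r(y)\le\ell'(y)<f(y)\le\lambda(y)\le\kappa(A_y)+84.$$
Lemma B.4(d) supplies the required vertex of $A_y$.

(b) The parts below $y$ have levels less than $r(y)$ by its definition. A source $x$ below $y$, and every part adjacent to $x$, has levels at most $\lambda(x)<r(y)$.

(c) If $g(y)>0$, some pendant part at $y$ has a vertex alive in round $g(y)-1$ of both contractions. Hence $g(y)\le i$. Every active part below $y$ has $\kappa\le i-1$, by Lemma B.4(d). Every source below $y$ has planned level at most $i+83$, by (a). ∎

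### B.4 Proof of Theorem 5.1

**Lemma B.7.** *The levels $\ell'$ define a contraction of $F'$. An alive vertex of a part $A$ has the same neighbors in $F'_i$ as in the separate contraction of $A^+$. So does an alive source $y$ released into $A$, once $i\ge r(y)$.*

*Proof.* Assume that the rounds before $i$ are legal.

A vertex of $\partial A$ that is not released into $A$ outlives $A$ and any source released into $A$. Indeed, it is a root, or it has level at least its value of $f$, or it is released into the bridge above it and Lemma B.6(b) applies. A source $y$ released into $A$ is not eliminated before round $r(y)$, and from that round on it has no alive proper descendants.

This proves the claims about neighbors in round $i$. It also shows that each vertex eliminated by a repair, or in a frozen part, has degree at most two and no neighbor of the same level.

It remains to consider an unreleased non-root source $y$ with $\lambda(y)=i$. Let $a$ be its nearest proper skeleton ancestor that is a root or has planned level greater than $i$. Let $b$ be the nearest source below $y$ on its heavy path with planned level greater than $i$, if there is one. Let $K$ be the component of $F'-\{a,b\}$ containing $y$.

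By Lemma B.5(c), the sources strictly between $y$ and $a$ lie on the heavy path of $y$. By Lemma B.5(d), the sources of that heavy path in $K\setminus\{y\}$ have planned level less than $i$. By Lemma B.5(c) again, so do all other sources in $K\setminus\{y\}$. Each part in $K$ is adjacent to a source $x\in K$, so its levels are less than $f(x)\le\lambda(x)\le i$. Thus $y$ is the only vertex of $K$ alive in round $i$.

We have $\ell'(a)>i$, using Lemma B.6(b) if $a$ is released. If $b$ exists and is not released, then $\ell'(b)>i$. If $b$ is released, then $A_b$ is adjacent to a source in $K$, so $b$ and all its descendants are dead in round $i$. Hence the neighbors of $y$ are $a$ and possibly $b$, and neither is eliminated in this round.

Finally, each root is eliminated in the first round in which it is isolated. ∎

**Lemma B.8.** *The contraction $\ell'$ is balanced.*

*Proof.* Suppose that every vertex of a pattern $\Pi$ of $F'_i$ has new level at least $i+t$. In rounds $i,\dots,i+t-1$, each core vertex has degree at most two, and neither it nor a neighbor is eliminated.

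Let $A$ be an active part and let $\max\{i,s(A)\}\le j<i+t$. We use two facts.

**(I)** No core vertex is an unpinned member of $Z_{j+1}$ in round $j$ of Repair$(A)$. Otherwise the greedy rule could add it.

**(II)** Let $u\in A$ be a core vertex, and let $x\in\Pi$ be equal or adjacent to $u$. Then $x\notin Z_j$, and $x$ is not a port of $Z_j$ with degree at most two in $F_j$ or in $F'_j$.

To prove (II), suppose otherwise. By Lemma B.4(b), $x$ is in the zone after the first sweep of round $j$. The path from $x$ to $u$ has no interior vertex alive in the new contraction, and ports are alive. So $u$ is now in the zone or is a port. After the second sweep $u$ is in the zone, contradicting (I).

*Case 1: $\Pi$ is a leaf pattern whose leaf is not a source, or a chain pattern without sources.* By Lemma B.7, the core lies in one part $A$, and $\Pi\subseteq A^+$.

We claim that $\Pi$ is also a pattern of $F_i$. If $A$ is frozen or $i<s(A)$, the earlier rounds were copied. Otherwise (II) shows that the leaf, or all six chain vertices, are clean in round $i$, so their neighbors are unchanged. None of them is an old root, since old roots are sources. This proves the claim.

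The old contraction is balanced, so some $x\in\Pi$ has old level $j$ with $i\le j<i+t$.

- Suppose $x\in A$. If $A$ is frozen or $j<s(A)$, then $\ell'(x)=j$. Otherwise $x$ has degree at most two in $F_j$, so (II) shows that it is clean in round $j$. Again $\ell'(x)=j$, a contradiction.
- Suppose $x\in\partial A$. Then $j\ge g(x)$. If $A$ is frozen, the leaf has new level less than $g(x)\le j$, a contradiction. If $A$ is active, then $j\ge s(A)$ and $x\in Z_j$, contradicting (II).

*Case 2: $\Pi$ is a leaf pattern whose leaf is a source $y$.* The root is alive, so all proper descendants of $y$ are dead in round $i$. Lemma B.6(c) gives $r(y)\le i+84$.

If $y$ is released, then (I) fails for $A_y$ in round $\max\{i,r(y)\}$. Otherwise $f(y)\le r(y)+80$, and Lemma B.5(e) gives $\ell'(y)\le i+168<i+t$.

*Case 3: $\Pi$ is a chain pattern containing a source.* A source $y\in\Pi$ has degree at most two in $F'_i$, so $g(y)\le i$. Its frozen parts are therefore dead, and its active parts have started. By (II), every core vertex adjacent to $y$ is a source. It follows that all four core vertices are sources.

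Each core vertex has one edge toward the root, so we can name them $y_1,y_2,y_3,y_4$ from top to bottom. Let $K$ be the component of $F'-\{y_1,y_4\}$ containing $y_2$ and $y_3$. These two are the only vertices of $K$ alive in round $i$. Lemmas B.4(d) and B.6(a) give
$$f(y_2),f(y_3)\le i+79,\qquad \lambda(x)\le i+83\ \text{ for every other source }x\in K.\tag{2}$$

Let $Q$ be the skeleton path from $y_2$ to $y_4$. Every source on $Q$ has $\mu\ge\lambda(y_4)\ge i+t$. By (2), every child hanging off $Q$ above $y_4$ has $\mu\le i+83$. Lemma B.5(b) now shows that $Q$ is heavy, and that $I(y_2)$ and $I(y_3)$ each have length at most
$$2^{(i+80)/2}+2^{(i+85)/2}<2^{i/2+43}.$$

Put $J=\lfloor(i+t)/2\rfloor$. Both $y_2$ and $y_3$ have planned level at least $i+t$. So $I(y_3)$ contains a multiple $c2^J$, and $I(y_2)$ contains a larger multiple of $2^J$.

The number $c2^J+2^{J-1}$ lies between these multiples, at distance at least $2^{J-1}>2^{i/2+43}$ from both. It therefore belongs to $I(x)$ for a source $x$ strictly between $y_2$ and $y_3$. Then $\lambda(x)\ge2J-2\ge i+t-3$, contradicting (2). ∎

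Lemmas B.7 and B.8 prove Theorem 5.1.

### B.5 Deterministic Primitives

Prefix sums are standard. Blelloch et al. [6] give randomized linear-work algorithms for list ranking and tree contraction, and deterministic pointer jumping with $O(m\log m)$ work and $O(\log m)$ depth. We obtain deterministic linear-work versions by running classical algorithms with the futures technique of [7].

**Message Cells.** A cell has one writer and one reader. The writer stores a value, the reader stores its continuation, and each then performs a test-and-set. Whichever arrives second forks the continuation. Thus, if every step waits for $O(1)$ cells, the work is proportional to the number of steps. The depth is proportional to the longest dependency chain, plus $O(\log m)$ to start and join the threads.

Each message can name the cell that will carry the sender's next message. A process that drops out can then hand its incoming streams to its neighbors. Consequently, rounds of local contraction on a bounded-degree graph need no global synchronization.

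**List Ranking.** One phase proceeds as follows. Two steps of deterministic coin tossing [8] properly color the lists with $O(\log\log m)$ colors. The bit operations use a table built once in $O(m)$ work and $O(\log m)$ depth. Each element waits for its neighbors of smaller color, and joins an independent set if neither has joined. This set is maximal, so splicing it out removes at least a third of the elements.

A phase takes work linear in the current size and adds $O(\log\log m)$ to the dependency chains. After $O(\log\log m)$ phases, at most $m/\log m$ elements remain. We compact them, rank them by pointer jumping, and undo the splices in reverse order. The total is $O(m)$ work and $O(\log m)$ depth.

The same procedure finds the element of least index on each cycle. We can therefore cut and rank Euler tours, and so root a forest.

**Tree Evaluation.** Make each tree binary and number its leaves by list ranking. The algorithm of [1] contracts it in $O(\log m)$ local rounds of geometrically decreasing size, and recovers all subtree values by reversing those rounds. It applies whenever the maps obtained by fixing one argument lie in a family of constant-size descriptions closed under constant-time composition. This covers subtree sums and maxima.

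For (1), represent a set of children by the pair $(a,b)=(p_1,p_1+p_2)$. Two pairs combine to
$$(\max\{a,a'\},\ \max\{b,b',a+a'\}).$$
A source of weight $w=2^{\lceil f/2\rceil}$ maps $(a,b)$ to $(w+b,w+b)$. With one argument fixed, these are $(\max,+)$-affine maps in two variables, which form such a family.

### B.6 Proof of Theorem 5.2

By Theorem 5.1, the bounds of Appendix B.1 apply to both contractions. We show that Algorithm 1 consists of a constant number of stages of three kinds:

- a primitive or a grouping on $O(W)$ items;
- independent sequential tasks of length $O(H)$ and total length $O(W)$;
- a computation with message cells, with $O(W)$ steps and dependency chains of length $O(H)$.

Since $\log W=O(\log k+H)$, this gives the stated bounds. Outputs of varying length are collected into arrays by prefix sums.

**Step 1.** From each endpoint, follow its trace and mark vertices by test-and-set, stopping at a vertex that is already marked. The marked set $X$ contains all terminals and at most $2k$ vertices of each level. By Lemma B.2, $|X|=O(W)$.

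The components of $F-X$ are the clusters $C(u)$ for which $u$ is unmarked and its cluster parent is marked. Discard those with one neighbor, and replace those with two neighbors by edges. Every edge of the resulting forest on $X$ appears in the last record of one of its endpoints, either as an edge of $F$ or as an edge created by an unmarked vertex. So we can read off this forest with constant work per marked vertex and one grouping.

Subtree counts of terminals identify $Y$. Delete the edges that have no terminal on one side. List ranking along the remaining paths finds each bridge with its two boundary edges, and each edge of $F$ between sources. Applying the batch and grouping by endpoint gives the skeleton.

Next, mark the half-edges at sources that lead into bridges or along old edges between sources, in all rounds. Round $i$ has $O(\min\{k,|V_i|\})$ of them. Splice them out of their lists, using list ranking on runs of marked entries. The list of $(y,i)$ now describes exactly the pendant parts with an alive vertex. Scanning at most three entries per round finds $g(y)$ and the active pendant parts at $y$.

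**Step 2.** We represent a zone by the ports of its components and the edges joining those ports to it. A port has at most two such edges. Scanning at most five entries of its list therefore decides whether it is absorbable and finds the new ports.

A round takes constant time, so part $A$ takes $O(\kappa(A)+1)$ time. By Lemma B.4(d), $O(\min\{k,|V_i|\})$ parts have $\kappa\ge i$. The total work is $O(W)$.

**Step 3.** All numbers in (1) are $n^{O(1)}$, so they fit in a constant number of words. Tree evaluations and list primitives compute $f$, $p$, $\mu$, $r$ and the heavy paths.

Repeated halving computes $q(y)$ in $O(\lambda(y)+1)$ time. We have $\lambda(y)=\ell'(y)$ for unreleased non-root sources, and $\lambda(y)\le\kappa(A_y)+84$ for released ones. Roots need no planned level. The total is again $O(W)$.

**Step 4.** Repair does not touch clean vertices, whose records remain correct by Lemma B.4(a). It maintains the constant-size forest on the ports and the alive zone vertices. In each round it writes the records of those zone vertices and replaces the half-edges from ports into the zone. The links between rounds locate the old half-edges without searching a port's list.

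Path aggregates are computed as edges are created. New half-edges at sources are saved for Step 5, and the replaced half-edges from sources into active pendant parts are spliced out as in Step 1. The repair of $A$ takes $O(\kappa(A)+1)$ time.

We must also free the old records in the zones. Let $o_i=|Z_i\cap A\cap V_i|$. At most six edges leave $Z_i\cap A$, it contains no old root, and each round absorbs at most twelve ports. Lemma B.1 gives
$$o_{i+t}\le\tfrac{17}{18}o_i+6+12t.$$
Hence $o_i=O(1)$, and these records have $O(1)$ half-edges. Freeing them takes $O(H)$ time per part and $O(W)$ work in total.

**Step 5.** Each source adjusts its sequence of records to its new level. Every edge not yet written joins two sources and is of one of three kinds: an edge of $F'$, an edge left by a bridge with both ends pinned, or an edge created by eliminating an unreleased source $y$.

For the third kind we need the sources $a$ and $b$ of Lemma B.7. Store each heavy path in an array. By Lemma B.5(d), the nearest sources of larger planned level on the path of $y$ are those whose intervals contain the nearest multiples of $2^{q(y)+1}$ above and below $I(y)$. Intervals have length at least one, so these sources are within $2^{q(y)+1}$ array positions of $y$. Binary search finds them in $O(\lambda(y)+1)$ time. If there is none above $y$, then $a$ is the parent of the top of the heavy path, or the root if the path contains it.

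Each of these $O(k)$ edges lasts until its first endpoint is eliminated, and it writes its own copies for those rounds. Round $i$ receives $O(\min\{k,|V'_i|\})$ copies.

Each edge also registers in the upper or lower slot of its first-eliminated endpoint. That endpoint links the half-edges of its two edges to those of the edge that replaces them. It combines their path aggregates through message cells, and levels increase along these dependencies. Finally, one grouping by $(y,i)$ inserts all new half-edges at sources into their lists.

**Step 6.** Let $X'$ consist of the sources and all absorbed ports, so $|X'|=O(W)$. Any other vertex is eliminated in a copied round, in a frozen part, or while clean. Its cluster therefore contains no vertex of $X'$ and is unchanged. Only the values at $X'$ need recomputation, which Appendix C does within the stated bounds.

Randomness is used only for grouping. In every grouping above, and in that of Appendix C for cluster weights, the number of items with a given key is at most a constant times the old or new degree of the corresponding vertex. The three implementations of grouping in Section 2 give the three guarantees of the theorem. ∎

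## C Query Details

We first prove Theorem 4.2. Each query below spends constant time per vertex on a constant number of traces. Traces have length $O(\min\{\log n,D\})$ by Theorem 4.1. The methods follow those for RC trees [3] and UFO trees [10].

**Connectivity Queries.** Compare the last vertices of the two traces.

**Path Queries.** Along the trace of $x$, maintain the aggregate from $x$ to each boundary vertex of the current cluster. When we move from a cluster $C$ to its parent $C(w)$, the vertex $w$ is on the boundary of $C$. Each boundary vertex of $C(w)$ is either on the boundary of $C$ or reached from $w$ along one edge of $F_{\ell(w)}$. So a step takes constant time.

The first common vertex of the traces of $x$ and $y$ lies on the path between them. We combine the two aggregates to that vertex.

**Subtree Queries With Invertible Functions.** Each vertex $v$ stores the total weight $\sigma(v)$ of $C(v)$. Suppose we want the weight on one side of an edge $e$. Follow the trace of its endpoint $u$ of smaller level. Maintain the weight of the current cluster on each side of $e$, and the side of each boundary vertex.

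Initially $C(u)$ lies entirely on the side of $u$. When we move from $C(v)$ to its parent $C(w)$, all of $C(w)\setminus C(v)$ and every new boundary vertex lie on the side of $w$. We add $\sigma(w)-\sigma(v)$ to that side. At the root we have the answer.

To maintain $\sigma$, each vertex also stores the sum of $\sigma$ over its cluster children with one boundary vertex. In Step 6, group the old children of this kind that lie in $X'$ by parent, and subtract their old values. A vertex has at most two children with two boundary vertices, and its last record identifies them. Each vertex of $X'$ now knows the total weight of its unchanged children. One subtree-sum evaluation on the new cluster forest restricted to $X'$ gives all new values, and one more grouping restores the stored sums.

**Lowest Common Ancestor Queries.** The answer is the vertex common to the three paths between the given vertices $x,y,z$. Name them so that the traces of $x$ and $y$ meet first, at $w$.

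If the answer is not $w$, it lies in a child cluster $C$ of $w$ containing $x$ or $y$, say $x$. Since $z\notin C$, the cluster has a second boundary vertex. The answer is then the projection of $x$ onto the path between the two boundary vertices.

We maintain this projection along the trace of $x$. For a cluster $C(v)$ with two boundary vertices, it is inherited from the child containing $x$ if that child also has two, and otherwise it is $v$. This leaves at most three candidates. The answer is the one with least total distance to $x$, $y$ and $z$, which we find by unit-weight path queries. This completes the proof of Theorem 4.2. ∎

**Additional Queries (Proof of Corollary 5.3).** Ternarize the forest by replacing each vertex with a path that has one extra vertex per incident edge. The added edges and vertices receive neutral weights. The result has $O(n)$ vertices and maximum degree three.

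A batch becomes $O(k)$ updates to this forest, as in [2, 13]. Grouping the insertions by endpoint and ranking the runs of deleted path vertices produces these updates. A slack tree on the original forest locates the record of each deleted edge, which points to its two extra vertices.

The clusters of a slack tree on the ternarized forest form an RC tree of constant fan-out and height $O(\log n)$. We use the following known result [3]; see also [5, 13]. On such a tree, subtree, diameter, center, median and nearest marked vertex queries take time proportional to the height. They use constant-size cluster values, each computable in constant time from the values of the cluster's children.

In Step 6, each vertex of $X'$ waits through message cells for its $O(1)$ changed cluster children and then recomputes its value. This takes $O(k\log(1+n/k))$ work and $O(\log n)$ depth. Theorem 5.2, applied to the ternarized forest, bounds the rest of the update. ∎
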